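\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\wh}{\widehat}
\newcommand{\st}{\mathrm{st}}
\newcommand{\un}{\mathrm{un}}
\DeclareMathOperator{\rad}{rad}
\title{A prime number theorem for anagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Given an integer written in base $b$, consider the integers obtained by rearranging its digits. We prove an asymptotic formula for the number of primes among them. The formula is uniform in the base. It holds in all large bases provided that no digit is overrepresented by more than a constant factor and the digits are not concentrated in a residue class, and it holds in every base when the digit frequencies are close enough to uniform.

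In particular, in every large base $b$ the shortest primes containing all $b$ digits have exactly $b+1$ digits. We also determine which digit is repeated in the smallest one, proving two conjectures of Wu for all sufficiently large bases.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Let $n$ be a positive integer, and call $x$ an \emph{anagram} of $n$ if the base-$b$ expansion of $x$, without leading zeros, is a rearrangement of that of $n$. When does $n$ have a prime anagram? There are two evident obstructions for large $n$. All anagrams are congruent to the digit sum modulo $b-1$, so this sum must be coprime to $b-1$. Also, some digit must be coprime to $b$, so that it can be placed last.

A classical test case is that of the \emph{pandigital} numbers, which contain every digit. For $b>3$ the first obstruction rules out pandigital primes with $b$ digits, so some digit has to be repeated. Computations suggest that one repetition is always enough \cite{OEIS}; in base ten the smallest example is $10123456789$. By comparison, writing all the digits at the front and appealing to the Baker--Harman--Pintz theorem on primes in short intervals \cite{BHP} produces pandigital primes with about $2.11b$ digits. Wu \cite[Conjectures 3 and 6]{Wu} made a precise prediction for pandigital primes and three variants, which we state in a combined form.

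\begin{conj}[Wu]\label{conj:wu}
Let $b>4$, and let $S$ be one of the sets $\{0,\ldots,b-1\}$, $\{1,\ldots,b-1\}$, $\{0,\ldots,b-2\}$, $\{1,\ldots,b-2\}$. The digit sum of the smallest prime whose set of base-$b$ digits is $S$ exceeds $\sum_{d\in S}d$ by $2$ if $b\equiv3\pmod4$, and by $1$ otherwise.
\end{conj}

We will prove this for large $b$, by showing that the two obstructions above are the only ones for a wide class of digit multisets. For $M\ge2$, say that a multiset of $L$ base-$b$ digits is \emph{$M$-spread} if
\begin{enumerate}
\item[(i)] no digit occurs more than $ML/b$ times, and
\item[(ii)] for every $m\ge2$, every residue class modulo $m$ misses at least $L/M$ of the $L$ digits.
\end{enumerate}

\begin{thm}\label{thm:main}
For every $M\ge2$ there are $c>0$ and $L_0$ such that the following holds in every base $b\ge2$. Suppose that $n$ has $L\ge L_0$ digits, which are $M$-spread and can be ordered in at least $b^{(1-c)L}$ different ways. Let $0\le s\le\sqrt L$, let $\cA$ be the set of anagrams of $n$ with the same first $s$ digits as $n$, and put $W=b(b-1)$. Then
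\[
\#\{p\in\cA: p\text{ prime}\}=\Bigl(1+O_M\Bigl(\frac1L\Bigr)\Bigr)\frac{W}{\varphi(W)}\cdot\frac{\#\{x\in\cA:\gcd(x,W)=1\}}{\log n}.
\]
\end{thm}

An $M$-spread multiset has $L\ge b/M$ and admits at least $L!/(ML/b)^L\ge(b/eM)^L$ orderings. Thus, once $b$ is large in terms of $M$, being $M$-spread is the only hypothesis. For example, if $r$ is a digit with $\gcd(\binom b2+r,b-1)=1$, then the number of pandigital primes with $b+1$ digits in which $r$ is repeated is
\[
(1+o(1))\,\frac{b-1}{\varphi(b-1)}\cdot\frac{b!}{2\log b}\qquad\text{as }b\to\infty.
\]
The freedom to fix the leading digits gives our second result.

\begin{thm}\label{thm:wu}
Conjecture \ref{conj:wu} holds for all sufficiently large $b$.
\end{thm}

Theorem \ref{thm:main} belongs to a line of work that begins with Mauduit and Rivat's solution of Gelfond's problem on the digit sums of primes \cite{MR10}. Drmota, Mauduit and Rivat \cite{DMR} proved a local limit theorem for the digit sum, which M\"ullner and Shubin \cite{MS} recently extended to two simultaneous bases. The closest earlier result is due to Martin, Mauduit and Rivat \cite{MMR}, who studied the joint distribution of all the digit counts of primes and found an asymptotic formula for the number of primes in which these counts differ by at most one. These local theorems concern fixed bases and values near the mean. Primes with preassigned digits were counted by Bourgain \cite{Bou} and Swaenepoel \cite{Swa}, and primes with missing digits by Maynard \cite{May15,May19}. In those problems each position is restricted separately, so the Fourier transform of the set factors over the positions. A set of anagrams has no such factorization.

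Theorem \ref{thm:main} allows the length to be comparable to the base, and it also reaches linear deviations from the mean in small bases. Indeed, suppose that every digit occurs at most $(1+\varepsilon)L/b$ times, where $\varepsilon\le1/8$. Then the digits are $4$-spread, and the usual lower bounds for multinomial coefficients show that they have at least
\[
\Bigl(\frac b{1+\varepsilon}\Bigr)^L\max\{e^{-L},(L+1)^{-b}\}=(1+\varepsilon)^{-L}b^{(1-o(1))L}
\]
orderings. So if $\varepsilon$ is a small enough absolute constant and $L$ is large, the theorem applies in every base.

Some condition like (ii) cannot be avoided. If $b\equiv2\pmod3$ and all digits of $n$ are multiples of $3$, then every anagram is divisible by $3$, although many may be coprime to $W$.

The proofs are in Section \ref{sec:proofs}. A random anagram is a permutation sum $\sum_id_{\pi(i)}b^i$. We control it modulo integers as large as $e^{\delta L}$ by conditioning on everything except a family of disjoint transpositions, a device used by Hunter, Pohoata and Zhu \cite{HPZ} to prove anticoncentration for such sums. To reduce to these moduli, we cut the expansion into boundedly many blocks, which become independent once their contents are known. We then discard the small Fourier coefficients of one block at a time, using a bilinear estimate based on the carry argument of Mauduit and Rivat \cite{MR10,MR15}.

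\subsection*{Notation}
We write $f\lesssim g$ for $|f|\le Cg$, and $e(t)=e^{2\pi it}$. The distance from $t$ to $\Z$ is $\|t\|$. As usual $\Lambda$, $\mu$, $\varphi$, $\tau$ are the von Mangoldt, M\"obius, Euler and divisor functions, and $\rad(m)$ is the product of the primes dividing $m$. Fractions $a/q$ are reduced and taken modulo $1$.

For a finitely supported $F\colon\Z\to\mathbb C$ we put $\wh F(\xi)=\sum_xF(x)e(-\xi x)$. A function $\psi$ on the integer interval $[0,\Gamma)$ is extended by zero, and its norms are normalized:
\[
\|\psi\|_p=\Bigl(\frac1\Gamma\sum_y|\psi(y)|^p\Bigr)^{1/p},\qquad
\|\psi\|_{\mathrm u}=\frac1\Gamma\sup_{\xi\in\mathbb R}|\wh\psi(\xi)|.
\]
Thus $\|\psi\|_{\mathrm u}\le\|\psi\|_1\le\|\psi\|_2$.

\section{Proofs}\label{sec:proofs}

Throughout, $M$ is fixed, $L$ is large, $2\le b\le ML$, and $N=b^L$. Implied constants may depend on $M$ and on an integer $K$ that will be chosen in terms of $M$. All $o(1)$ terms tend to zero as $L\to\infty$, uniformly in $b$. Note that $b=N^{o(1)}$ and $L\lesssim\log N\lesssim L\log L$. We set $\Lambda(x)=0$ outside $[1,N)$.

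We first record three standard tools. The first is the large sieve \cite[Ch.~27]{Dav}.

\begin{fact}\label{fact:sieve}
If $F$ is a function on $[0,Z)$ and the points $\xi_r$ are $1/(2Z)$-separated modulo $1$, then $\sum_r|\wh F(\xi_r)|^2\lesssim Z^2\|F\|_2^2$.
\end{fact}

The second is Vinogradov's estimate; see \cite[Ch.~25]{Dav} and \cite[Lemma 4.2]{May15} for its two forms.

\begin{fact}\label{fact:vino}
Let $\xi=a/q+\beta$ with $|\beta|<q^{-2}$. Then
\[
\wh\Lambda(\xi)\lesssim\bigl(Ny^{-1/2}+N^{4/5}+(Ny)^{1/2}\bigr)(\log N)^4
\]
holds with $y=q$, and also with $y=1/(q|\beta|)$ if $\beta\ne0$.
\end{fact}

The third combines the Huxley--Jutila density estimate with Iwaniec's zero-free region \cite{Iwa}; see \cite[Theorem 2.1 and Section 3.1]{TZ}.

\begin{fact}\label{fact:zeros}
Let $m,T\ge3$, and consider the zeros $\rho$ of $\prod_{\chi\bmod m}L(z,\chi)$ with $\Re\rho>0$ and $|\Im\rho|\le T$. For $0\le\sigma\le1$, at most $O((mT)^{3(1-\sigma)})$ of them have $\Re\rho\ge\sigma$. Apart from at most one real zero of a real character, they all satisfy
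\[
1-\Re\rho\gtrsim\bigl(\log\rad(m)+(\log mT\cdot\log\log mT)^{3/4}\bigr)^{-1}.
\]
\end{fact}

This has the following consequence for primes in short intervals.

\begin{prop}\label{prop:primes}
Let $3\le m\le N^{1/100}$, and let $I\subseteq[N^{9/10},N)$ be an interval of length $H\ge N^{99/100}$. Then
\[
\sum_{\chi\bmod m}\Bigl|\sum_{y\in I}\Lambda(y)\chi(y)-H1_{\chi=\chi_0}\Bigr|\lesssim H.
\]
If $\rad(m)\le(\log N)^3$, the bound improves to $H(\log N)^{-10}$.
\end{prop}

\begin{proof}
By the explicit formula \cite[Ch.~19]{Dav} at height $T=N^{1/10}$, the left side is
\[
\lesssim H\sum_\rho N^{0.9(\Re\rho-1)}+N^{0.91}(\log N)^2.
\]
As $(mT)^3\le N^{0.33}$, Fact \ref{fact:zeros} and partial summation show that, for $0\le\vartheta\le1$, the zeros with $\Re\rho\le1-\vartheta$ contribute $O(N^{-\vartheta/2})$ to the sum over $\rho$. The first claim is the case $\vartheta=0$. For the second, Fact \ref{fact:zeros} allows $\vartheta=(\log N)^{-4/5}$, except possibly for one zero of a real character. That character has conductor at most $4\rad(m)$, so Siegel's theorem \cite[Ch.~21]{Dav} gives $1-\rho\gtrsim(\log N)^{-1/2}$ for this zero.
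\end{proof}

We turn to the randomness of the permutation. We will repeatedly use the observation that deleting at most $L/(2M)$ elements from an $M$-spread multiset of size $L$ leaves a $2M$-spread multiset. The next estimate measures the effect of a single transposition.

\begin{prop}\label{prop:swap}
Let $d,d'$ be drawn without replacement from an $M$-spread multiset. If $\|\alpha\|\ge1/(2b)$, then
\[
\E\,\Bigl|\frac{1+e(\alpha(d-d'))}2\Bigr|\le1-(48M^2)^{-2}.
\]
\end{prop}

\begin{proof}
Since $|1+e(t)|/2\le1-4\|t\|^2$, it is enough to show that $\E\|\alpha(d-d')\|\ge1/(96M^2)$. Sampling with replacement can only decrease this expectation, so let $d,d'$ be independent. By Dirichlet's theorem $|\alpha-a/q|<1/(2bq)$ for some $q\le2b$, and the hypothesis on $\alpha$ forces $q\ge2$. As $|d-d'|<b$, we have
\[
\|\alpha(d-d')\|\ge\tfrac12\|a(d-d')/q\|.
\]
If $q<12M$, then (ii) gives $\E\|a(d-d')/q\|\ge1/(Mq)\ge1/(12M^2)$. If $q\ge12M$, then by (i) each class modulo $q$ has probability at most $M/q+M/b\le3M/q$. Hence
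\[
\Prob\Bigl[\|a(d-d')/q\|\le\frac1{24M}\Bigr]\le\Bigl(\frac q{12M}+1\Bigr)\frac{3M}q\le\frac12,
\]
and $\E\|a(d-d')/q\|\ge1/(48M)$.
\end{proof}

\begin{lem}\label{lem:perm}
There is $\delta=\delta(M)>0$ with the following property. Let $\{d_0,\ldots,d_{\ell-1}\}$ be $M$-spread, let $\pi$ be a uniformly random permutation of the indices, and put $Y=\sum_id_{\pi(i)}b^i$. Then
\[
\sum_{a/q}q^{-1/2}\,|\E\,e(aY/q)|\lesssim e^{-\delta\sqrt\ell},
\]
where the sum is over the fractions with $q\le e^{\delta\ell}$, $\gcd(q,b)=1$ and $q\nmid b-1$.
\end{lem}

\begin{proof}
We may assume that $\ell$ is large; note that $b\le M\ell$. Given $a/q$, let $\alpha_i\in[-\frac12,\frac12)$ be congruent to $(b-1)b^ia/q$ modulo $1$. This is a nonzero fraction with denominator at most $q$. The integers $z_i=b\alpha_i-\alpha_{i+1}$ satisfy $|z_i|\le b$, and $z_i\ne0$ implies $|\alpha_i|\ge1/(2b)$.

Suppose that $t$ of $z_0,\ldots,z_{\ell-2}$ are nonzero, and choose $\lceil t/(8M)\rceil$ disjoint pairs of positions $\{i,i+1\}$ with $z_i\ne0$. Transposing the digits in such a pair changes $aY/q$ by $\alpha_i(d_{\pi(i)}-d_{\pi(i+1)})$ modulo $1$. Conditioning on $\pi$ up to these transpositions gives
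\[
|\E\,e(aY/q)|\le\E\prod_i\Bigl|\frac{1+e(\alpha_i(d_{\pi(i)}-d_{\pi(i+1)}))}2\Bigr|,
\]
with one factor for each chosen pair. Expose the pairs one at a time. Each is drawn from a $2M$-spread multiset, so Proposition \ref{prop:swap} gives
\begin{equation}\label{eq:decay}
|\E\,e(aY/q)|\le e^{-\gamma t}\qquad\text{for some }\gamma=\gamma(M)>0.
\end{equation}

Next we show that few fractions have small $t$. Fix a power of two $Z$ with $2\le Z\le2e^{\delta\ell}$, and consider $Z/2<q\le Z$. Put $w=\lceil2\log Z/\log b\rceil$ and $k=\lfloor(\ell-1)/w\rfloor$. For small $\delta$ and large $\ell$ we have
\[
w\le\min\Bigl\{5\log Z,\frac{3\delta\ell}{\log b}\Bigr\},\qquad
k\ge\frac\ell{2w}\ge\max\Bigl\{\frac\ell{10\log Z},\frac{\log b}{6\delta}\Bigr\}.
\]
Since $b^w\ge Z^2$, the identity
\[
\alpha_i=\sum_{0\le l<w}z_{i+l}b^{-l-1}+b^{-w}\alpha_{i+w}
\]
shows that the word $(z_i,\ldots,z_{i+w-1})$ is nonzero and determines $\alpha_i$. As $\gcd(q,b)=1$, it then determines $a/q$ up to $b-1$ possibilities.

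Cut $z_0,\ldots,z_{kw-1}$ into $k$ words of length $w$. If the sparsest has $j\ge1$ nonzero entries, then $t\ge kj$, and there are at most $bk\binom wj(2b)^j$ fractions with this value of $j$. Put $y=2be^{-\gamma k}$. If $\delta$ is small in terms of $\gamma$, then $y\le e^{-\gamma k/2}/100$. By \eqref{eq:decay}, our range of $q$ therefore contributes
\[
\lesssim Z^{-1/2}bk\bigl((1+y)^w-1\bigr)\le Z^{-1/2}b\ell\,ye^{wy}\lesssim\ell^2Z^{-9/20}\exp\Bigl(-\frac{\gamma\ell}{20\log Z}\Bigr)\le\ell^2e^{-0.3\sqrt{\gamma\ell}}.
\]
It remains to sum over the $O(\ell)$ values of $Z$.
\end{proof}

To treat all other frequencies, we work with the following class of functions.

\begin{defn}
Fix an integer $K\ge1000$. Put $G=N^{1/K}$, $B_i=b^{\lfloor iL/K\rfloor}$ and $G_i=B_i/B_{i-1}=G^{1+o(1)}$. For $1\le i\le K$, the $i$th \emph{block} of $x\in[0,N)$ is $x_i=\lfloor x/B_{i-1}\rfloor\bmod G_i$. We call $i$ \emph{inner} if $250<i\le K-250$. A \emph{block product} is a function
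\[
f(x)=f_1(x_1)\cdots f_K(x_K)
\]
on $[0,N)$, where each $f_i$ is a function on $[0,G_i)$ with $\|f_i\|_2\le1$.
\end{defn}

We have $\wh f(\xi)=\prod_i\wh f_i(B_{i-1}\xi)$. Consecutive factors can be \emph{merged} into one function of the corresponding string of digits. Under merging, $\|\cdot\|_2$ is multiplicative and $\|\cdot\|_{\mathrm u}$ is submultiplicative. We will split factors in the usual way into a structured and a uniform part.

\begin{prop}\label{prop:split}
Let $\psi(y)=\sum_{k\bmod\Gamma}c_ke(ky/\Gamma)$ be a function on $[0,\Gamma)$, with $\Gamma\le N$ and $\|\psi\|_2\le1$. Given $0<\lambda\le1$, let $\psi^{\st}$ be the sum of the terms with $|c_k|\ge\lambda$, and let $\psi^{\un}=\psi-\psi^{\st}$. Then
\[
\|\psi^{\st}\|_2,\ \|\psi^{\un}\|_2\le\|\psi\|_2,\qquad\|\psi^{\st}\|_{\mathrm u}\lesssim\|\psi\|_1\log N,\qquad\|\psi^{\un}\|_{\mathrm u}\lesssim\lambda\log N.
\]
Moreover, for an integer $1\le B\le N$, the function $x\mapsto\psi^{\st}(\lfloor x/B\rfloor\bmod\Gamma)$ is a linear combination of phases $e(\xi x)$ whose coefficients have total modulus $O(\lambda^{-1}\log N)$. The same holds for $\psi$ itself with total modulus $O(\Gamma^{1/2}\log N)$.
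\end{prop}

\begin{proof}
Summing geometric series gives, for all real $\xi$,
\begin{equation}\label{eq:geom}
\sum_{k\bmod\Gamma}\Bigl|\frac1\Gamma\sum_{0\le y<\Gamma}e((k/\Gamma-\xi)y)\Bigr|\lesssim\log2\Gamma.
\end{equation}
The norm bounds follow from this, Parseval's identity, and $|c_k|\le\|\psi\|_1$. Since $\sum|c_k|^2\le1$, the coefficients of $\psi^{\st}$ and $\psi$ have total modulus at most $1/\lambda$ and $\Gamma^{1/2}$ respectively. Finally,
\[
e\bigl(k\lfloor x/B\rfloor/\Gamma\bigr)=e\Bigl(\frac{kx}{B\Gamma}\Bigr)e\Bigl(-\frac{k(x\bmod B)}{B\Gamma}\Bigr),
\]
and by \eqref{eq:geom} with $B$ in place of $\Gamma$, the Fourier coefficients modulo $B$ of the last factor have total modulus $O(\log N)$.
\end{proof}

Applying the large sieve to a string of digits is familiar from work on missing digits \cite{DM,May15}. We need a version that keeps track of common factors with the base.

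\begin{prop}\label{prop:windows}
Let $F_1,F_2$ be functions on $[0,Z_1)$ and $[0,Z_2)$, where $Z_1,Z_2\ge P^2$. Let $d\mid Z_1$ and $\beta\in\mathbb R$. For each $a/q$ with $q\le P$ and $\gcd(q,Z_1)=d$, let $\xi_{a/q}$ be within $1/(4Z_1P^2)$ of $a/q+\beta$. Then
\[
\sum_{a/q}|\wh F_1(\xi_{a/q})\wh F_2(Z_1\xi_{a/q})|\lesssim d^{1/2}Z_1Z_2\|F_1\|_2\|F_2\|_2.
\]
\end{prop}

\begin{proof}
The points $\xi_{a/q}$ are $1/(2P^2)$-separated. The fraction $Z_1a/q$ has reduced denominator $q/d$, so it determines $q$, and it determines $a$ modulo $q/d$. Hence the points $Z_1\xi_{a/q}$ fall into at most $d$ families, each $1/(2P^2)$-separated. Now use the Cauchy--Schwarz inequality and Fact \ref{fact:sieve}.
\end{proof}

Our main analytic input is a bilinear estimate. As in \cite{MR10,MR15}, one shift removes the low digits and another removes the high digits. What matters for us is that the uniform block may be much shorter than the range of digits that survives.

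\begin{lem}\label{lem:bilinear}
Let $U,V$ be integers with $G^{25}\le U\le V$ and $UV\le N$, and let $A\le B<B'\le A'$ be powers of $b$ with
\[
A\le UG^{-1/2},\qquad UG^{1/2}\le A'\le UVG^{-25},\qquad B'\ge G^{25},\qquad\Gamma:=B'/B\le G^{7/2}.
\]
Let $u,\psi,v$ be functions on $[0,A)$, $[0,\Gamma)$, $[0,N/A')$ with $\|u\|_2,\|\psi\|_2,\|v\|_2\le1$, and suppose that $\|\psi\|_{\mathrm u}\le\eta$, where $G^{-1/20}\le\eta\le1$. For $\xi\in\mathbb R$ put
\[
F(x)=e(\xi x)\,u(x\bmod A)\,\psi(\lfloor x/B\rfloor\bmod\Gamma)\,v(\lfloor x/A'\rfloor).
\]
Then for all $h\in\Z$ and all coefficients with $|\alpha_m|,|\beta_n|\le1$,
\[
\Bigl|\sum_{U<m\le2U}\ \sum_{V<n\le2V}\alpha_m\beta_nF(mn+h)\Bigr|\le N^{1+o(1)}\eta^{1/12}.
\]
\end{lem}

\begin{proof}
Replace by zero the values of $u$ and $v$ of modulus greater than $\eta^{-1/12}$, and the values of $\psi$ of modulus greater than $1/\eta$. The changes in $\|\cdot\|_1$ are at most $\eta^{1/12}$, $\eta^{1/12}$ and $\eta$. The three factors involve disjoint digits, so the total change in $F$, summed over $x$, is at most $3N\eta^{1/12}$. This is acceptable by the divisor bound. Now $\|\psi\|_{\mathrm u}\le2\eta$ and $|\psi|\le G^{1/20}$. After rescaling $u$ and $v$, it suffices to show that if $|u|,|v|\le1$, then
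\[
S:=|\E_{m,n}\alpha_m\beta_nF(mn+h)|\le N^{o(1)}\eta^{1/4}.
\]
We use the divisor bound in the following form: if $E\colon\Z\to[0,\infty)$ has period at most $UV$ and mean $\overline E$, then
\begin{equation}\label{eq:divisor}
\frac1{UV}\sum_{1\le m\le3U}\ \sum_{1\le n\le3V}E(mn+h)\le N^{o(1)}\overline E.
\end{equation}

Put $\rho=\eta^{-1/2}$ and $J=\lceil\rho\Gamma\rceil\le G^{3.6}$. The function $\Psi(x)=\psi(\lfloor x/B\rfloor\bmod\Gamma)$ has period $B'$, and its $k$th Fourier coefficient has modulus at most $|\wh\psi(k/\Gamma)|/\Gamma$. Its Fej\'er mean of order $J$ therefore satisfies
\[
\Psi_0(x)=\sum_{|k|<J}c_ke(kx/B'),\qquad|c_k|\le2\eta,\qquad\sum_k|c_k|^2\le1,\qquad|\Psi_0|\le G^{1/20}.
\]
Here $\Psi_0(x)=\E_z\Psi(x+z)$ for a random integer $z$ with $\E|z|\lesssim(B'/J)\log N$. The mean of $|\Psi(x+1)-\Psi(x)|$ is at most $2/B$, so the mean of $|\Psi-\Psi_0|$ is $O(\rho^{-1}\log N)$. By \eqref{eq:divisor}, we may replace $\Psi$ by $\Psi_0$ at a cost of $N^{o(1)}/\rho$.

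Next let $H_1=\lfloor U/(\rho A)\rfloor$ and $H_2=\lfloor A'/(\rho U)\rfloor$; both are at least $G^{2/5}$. Extend $\alpha,\beta$ by zero, replace $(m,n)$ by $(m+Ar,n+t)$, and average over $0\le r<H_1$ and $0\le t<H_2$. Each shift loses a proportion $O(1/\rho)$ of the pairs $(m,n)$. Write
\[
x_{rt}=(m+Ar)(n+t)+h.
\]
Then $x_{rt}\bmod A$ does not depend on $r$. Also $\lfloor x_{rt}/A'\rfloor=\lfloor x_{r0}/A'\rfloor$ unless $(x_{rt}\bmod A')<3A'/\rho$, which by \eqref{eq:divisor} happens for a proportion at most $N^{o(1)}/\rho$ of the pairs. By Cauchy--Schwarz and \eqref{eq:divisor} for $|\Psi_0|^2$, both kinds of exceptional pairs cost at most $N^{o(1)}\rho^{-1/2}$. Thus
\[
S\le N^{o(1)}\eta^{1/4}+\E_{m,n}\bigl|\E_{r,t}\,\alpha'_r\beta'_t\,e(\xi Art)\Psi_0(x_{rt})\bigr|,
\]
where $\alpha'_r,\beta'_t$ have modulus at most $1$ and may depend on $m,n$. By H\"older's inequality in $m,n$ and Cauchy--Schwarz in $r$ and in $t$, the fourth power of the last term is at most
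\begin{equation}\label{eq:box}
\E_{r,r',t,t'}\bigl|\E_{m,n}\Psi_0(x_{rt})\overline{\Psi_0(x_{r't})}\,\overline{\Psi_0(x_{rt'})}\Psi_0(x_{r't'})\bigr|.
\end{equation}
It remains to bound this by $N^{o(1)}\eta$. The terms with $r=r'$ or $t=t'$ contribute $O(G^{-2/5}G^{1/5})=O(\eta)$. In the other terms, expand the four factors using frequencies $k_1,\ldots,k_4$. The coefficient of $mn$ in the phase is $k_0/B'$, where $k_0=k_1-k_2-k_3+k_4$.

If $k_0\ne0$, the reduced denominator $q$ of $k_0/B'$ lies between $G^{21}$ and $UVG^{-25}$. Summing over $n$ first, we see that for some real $\vartheta$ the average over $m,n$ is
\[
\lesssim\E_m\min\Bigl\{1,\frac1{V\|k_0m/B'+\vartheta\|}\Bigr\}\lesssim\Bigl(\frac1q+\frac1U\Bigr)\Bigl(1+\frac qV\Bigr)\log N\lesssim G^{-20}.
\]
There are at most $G^{15}$ quadruples, so these terms contribute $O(G^{-5})$.

If $k_0=0$, put $j=k_1-k_2$ and $j'=k_1-k_3$. Up to a term independent of $m,n$, the phase is
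\[
\frac{j(t-t')m}{B'}+\frac{j'(r-r')n}{B'/A}.
\]
For fixed $j,j'$ we have $\sum|c_{k_1}c_{k_2}c_{k_3}c_{k_4}|\le4\eta^2$. So these terms contribute at most
\[
4\eta^2\,\Sigma(H_2,B',U)\,\Sigma(H_1,B'/A,V),\qquad
\Sigma(H,q,Y):=\frac1H\sum_{|j|<2J}\ \sum_{0<|z|<H}\min\Bigl\{1,\frac1{Y\|jz/q\|}\Bigr\}.
\]
The terms of $\Sigma$ with $j=0$ give $O(1)$. Each nonzero integer arises as $jz$ at most $N^{o(1)}$ times, and the values $jz$ lie in $O(1+JH/q)$ periods modulo $q$. Hence
\[
\Sigma(H,q,Y)\lesssim1+\frac{N^{o(1)}}H\Bigl(1+\frac{JH}q\Bigr)\Bigl(1+\frac qY\Bigr)\le N^{o(1)}\Bigl(1+\frac Jq+\frac q{HY}+\frac JY\Bigr).
\]
In both of our cases $q\ge\Gamma$, $q/(HY)\lesssim\rho$ and $Y\ge J$, so $\Sigma\le N^{o(1)}\rho$. The contribution to \eqref{eq:box} is therefore at most $N^{o(1)}\eta^2\rho^2=N^{o(1)}\eta$.
\end{proof}

Lemma \ref{lem:bilinear} requires the digits between the uniform block and the scale $U$ to enter only through a linear phase. We remove this requirement by working outwards from that scale.

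\begin{lem}\label{lem:uniform}
Let $f$ be a block product with $\|f_i\|_{\mathrm u}\le\eta$ for some inner $i$, where $G^{-1/20}\le\eta\le1$. Then for every integer $h\ge0$,
\[
\Bigl|\sum_x\Lambda(x)f(x+h)\Bigr|\le N^{1+o(1)}\eta^\kappa,\qquad\text{where }\kappa=24^{-K}.
\]
\end{lem}

\begin{proof}
We use Vaughan's identity \cite[Ch.~24]{Dav} with cutoff $y=G^{30}$:
\[
\Lambda=\Lambda_{\le y}+\mu_{\le y}*\log-\mu_{\le y}*\Lambda_{\le y}*1+\mu_{>y}*(\Lambda_{>y}*1)\qquad\text{on }[1,N).
\]
The first term contributes $O((yN)^{1/2}\log N)$, which is negligible. By partial summation, the next two contribute
\[
\lesssim\log N\sum_{m\le G^{60}}\max_I\Bigl|\sum_{\substack{x\in I\\x\equiv h\ (m)}}f(x)\Bigr|\lesssim(\log N)^3\sup_\beta\sum_{\substack{a/q\\q\le G^{60}}}\frac{|\wh f(a/q+\beta)|}q.
\]
Here $I$ ranges over subintervals of $[0,N)$, and we detected both conditions on $x$ by Fourier inversion, using $|\wh{1_I}(\beta)|\le\min\{N,1/\|\beta\|\}$. Merge blocks $1,\ldots,121$ into a function $F_1$ on $[0,Z_1)$, and blocks $122,\ldots,242$ into $F_2$ on $[0,Z_2)$. Since $i>242$, we have
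\[
|\wh f(\xi)|\le\frac{\eta N}{Z_1Z_2}|\wh F_1(\xi)\wh F_2(Z_1\xi)|.
\]
Proposition \ref{prop:windows}, applied for each $d\mid Z_1$, bounds the sum over $a/q$ by $O(\tau(Z_1)\eta N)$. This is acceptable.

After division by $\log N$, the last term of the identity splits into $O((\log N)^2)$ bilinear sums of $f(mn+h)$ over ranges as in Lemma \ref{lem:bilinear}, with $U,V\ge y/2$ and $UV\le N$. By symmetry assume $U\le V$. If $UV<N/G$, then Cauchy--Schwarz and the divisor bound give $N^{1+o(1)}G^{-1/2}$. So assume $UV\ge N/G$.

Choose $p$ with $B_p\le U<B_{p+1}$, and let $\cB_1=\{p,p+1,p+2\}$. If $i\in\cB_1$, put $r=1$. Otherwise let $\cB_2,\ldots,\cB_r=\{i\}$ be the successive single blocks leading from $\cB_1$ to $i$. Let $f^{(l)}$ be obtained from $f$ by replacing the factors in $\cB_1\cup\cdots\cup\cB_{l-1}$ with $1$, and put
\[
S_l=\sup_\xi\Bigl|\sum_{m,n}\alpha_m\beta_n\,e(\xi(mn+h))f^{(l)}(mn+h)\Bigr|.
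\]
We must bound $S_1$.

The function $e(\xi x)f^{(l)}(x)$ has the shape considered in Lemma \ref{lem:bilinear}. Take $B,B'$ to be the endpoints of $\cB_l$ and $A,A'$ the endpoints of $\cB_1\cup\cdots\cup\cB_l$, where block $k$ has endpoints $B_{k-1},B_k$. The functions $u,\psi,v$ are the merged factors below this union, in $\cB_l$, and above this union. The size conditions hold because $\cB_l$ has at most three blocks and
\[
A\le B_{p-1},\qquad B_{p+2}\le A'\le\max\{B_{p+2},B_i\}\le NG^{-250},\qquad B'\ge\min\{U,B_i\}.
\]
As $i\in\cB_r$, the lemma gives $S_r\le N^{1+o(1)}\eta^{1/12}$. For $l<r$, split $\psi$ by Proposition \ref{prop:split} at a level $\lambda\in[\eta,1]$. Apply the lemma to $\psi^{\un}$ divided by a suitable multiple of $\log N$, and expand $\psi^{\st}$ into phases. This gives
\[
S_l\le N^{o(1)}\bigl(N\lambda^{1/12}+\lambda^{-1}S_{l+1}\bigr).
\]
If $S_{l+1}\le N^{1+o(1)}\eta^\nu$ with $0<\nu\le1$, then $\lambda=\eta^{\nu/2}$ yields $S_l\le N^{1+o(1)}\eta^{\nu/24}$. Since $r\le K$, the result follows.
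\end{proof}

We can now replace $\Lambda$ by a simpler function. Let $\delta\le10^{-4}/M$ be small enough for Lemma \ref{lem:perm} to hold with $2M$ in place of $M$. Fix $K\ge10^7M$ so large that
\begin{equation}\label{eq:K}
(18KM^2)^{4000/K}\le e^{\delta/8},
\end{equation}
and set
\[
c=\frac\kappa{20K^2},\qquad Q=\min\{e^{\delta L/2},N^{4c}\},\qquad j=\Bigl\lfloor\frac L{1000M}\Bigr\rfloor,\qquad R=b^j,\qquad T=\frac N{R^2}.
\]
Note that $\log Q\gtrsim L$ and $R\ge G^{9000}$. Let $\Theta$ be the set of fractions $a/q$ with $q\le Q$ and $\gcd(q,b)=1$, and define
\[
\Lambda^\sharp=\sum_{\theta\in\Theta}\Lambda_\theta,\qquad\Lambda_\theta(x)=\frac1T\sum_{0\le t<T}\Lambda(x-Rt)e(\theta Rt).
\]
Finally, we call the three sets of blocks $\{1,\ldots,1300\}$, $\{1301,\ldots,2600\}$ and $\{K-1299,\ldots,K\}$ the \emph{windows}, and write $\cW$ for their union.

\begin{lem}\label{lem:model}
Let $\cS_i\subseteq[0,G_i)$ be nonempty, and let $\cS=\{x\in[0,N):x_i\in\cS_i\text{ for all }i\}$. Then
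\[
\sum_{x\in\cS}(\Lambda-\Lambda^\sharp)(x)\lesssim N^{1-10c}+e^{o(L)}Q^{-1/2}\Delta(\cS)|\cS|,\qquad\text{where }\Delta(\cS)=\prod_{i\in\cW}\Bigl(\frac{G_i}{|\cS_i|}\Bigr)^{1/2}.
\]
\end{lem}

\begin{proof}
Let $f$ be the block product obtained from $1_\cS$ by replacing every inner factor with its structured part at level $\lambda=G^{-1/K}$. Note that $f$ is real. The difference $1_\cS-f$ telescopes into at most $K$ block products, each having an inner factor with $\|\cdot\|_{\mathrm u}\lesssim\lambda\log N$. Also $\Lambda-\Lambda^\sharp$ is a combination of translates $\Lambda(x-h)$, $h\ge0$, with coefficients of total modulus at most $1+Q^2$. By Lemma \ref{lem:uniform}, replacing $1_\cS$ with $f$ therefore costs at most $Q^2N^{1+o(1)}\lambda^\kappa\le N^{1-12c+o(1)}$. By Parseval's identity, it remains to estimate
\begin{equation}\label{eq:integral}
\int_0^1|\wh\Lambda(\xi)|\,|1-\sigma(\xi)|\,|\wh f(\xi)|\,d\xi,\qquad\text{where }\sigma(\xi)=\sum_{\theta\in\Theta}\frac1T\sum_{0\le t<T}e((\theta-\xi)Rt).
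\end{equation}

Multiplication by $R$ permutes $\Theta$, whose points are $Q^{-2}$-separated. So the terms of $\sigma(\xi)$ other than one for which $\|R(\theta-\xi)\|$ is smallest contribute $O(Q^4/T)$ in total. In particular $|\sigma|\le2$. By Proposition \ref{prop:split}, $f$ agrees on $[0,N)$ with a combination of phases whose coefficients have total modulus at most $N^{o(1)}\lambda^{-K}(G^{1/2})^{500}$. Consequently
\begin{equation}\label{eq:wiener}
\int_0^1|\wh f(\xi)|\,d\xi\le G^{252}.
\end{equation}

Put $P=G^{600}$, and consider the arcs $\xi=a/q+\beta$ with $q\le P$ and $|\beta|\le P/N$. Off these arcs, Dirichlet's theorem and Fact \ref{fact:vino} give $\wh\Lambda(\xi)\lesssim NP^{-1/2}(\log N)^4$, so by \eqref{eq:wiener} the contribution to \eqref{eq:integral} is $O(N/G)$. On the arcs, Fact \ref{fact:vino} gives
\begin{equation}\label{eq:major}
\wh\Lambda(a/q+\beta)\lesssim N(\log N)^4q^{-1/2}(1+N|\beta|)^{-1/2}.
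\end{equation}
Merge the factors of $f$ in the three windows into functions $F_l$ on $[0,Z_l)$, for $l=1,2,3$. Then $Z_l\ge P^2$. We sort the arcs according to $d=\gcd(q,Z_1)$.

Suppose first that $q/d\le Q$. Our choice of parameters ensures that $Z_1b^{\lceil\log_2Q\rceil}$ divides $R$. So the denominator of $Ra/q$ is at most $Q$ and is coprime to $b$, and $Ra/q=R\theta$ modulo $1$ for some $\theta\in\Theta$. Hence
\[
|1-\sigma(a/q+\beta)|\lesssim RT|\beta|+Q^4/T\lesssim P/R\le G^{-1000}.
\]
By \eqref{eq:wiener}, these arcs also contribute $O(N/G)$.

Now fix $d$ and consider the arcs with $q>dQ$. By Proposition \ref{prop:split},
\[
|\wh f(\xi)|\lesssim(\log N)^K\,|\wh F_1(\xi)\wh F_2(Z_1\xi)\wh F_3(N\xi/Z_3)|\prod_{i\notin\cW}|\cS_i|.
\]
On each arc we bound $|\wh F_1(\xi)\wh F_2(Z_1\xi)|$ by its maximum. By Proposition \ref{prop:windows}, these maxima sum to $O(d^{1/2}Z_1Z_2\|F_1\|_2\|F_2\|_2)$. As $2P\le Z_3$, Cauchy--Schwarz and Parseval give, on each arc,
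\[
\int_{|\beta|\le P/N}\frac{|\wh F_3(N(a/q+\beta)/Z_3)|}{(1+N|\beta|)^{1/2}}\,d\beta\lesssim\frac{(\log N)^{1/2}}NZ_3\|F_3\|_2.
\]
Furthermore
\[
\prod_{l=1}^3Z_l\|F_l\|_2\le\prod_{i\in\cW}(G_i|\cS_i|)^{1/2}=\Delta(\cS)\prod_{i\in\cW}|\cS_i|.
\]
Combining these with \eqref{eq:major} and $q^{-1/2}\le(dQ)^{-1/2}$, we find that the arcs in question contribute $O((\log N)^{K+5}Q^{-1/2}\Delta(\cS)|\cS|)$. The number of possible $d$ is $\tau(Z_1)\le(1+\log_2N)^{\log_2b}=e^{o(L)}$, which completes the proof.
\end{proof}

The average of $\Lambda^\sharp$ over anagrams can be evaluated with Lemma \ref{lem:perm}.

\begin{lem}\label{lem:mainterm}
Let $\cA$ be as in Theorem \ref{thm:main}, and let $X$ be uniform in $\cA$. Then
\[
\E\,\Lambda^\sharp(X)=\frac W{\varphi(W)}\Prob[\gcd(X,W)=1]+O(L^{-9}).
\]
\end{lem}

\begin{proof}
For $N/b\le x<N$, the interval $I_x=(x-RT,x]$ satisfies the hypotheses of Proposition \ref{prop:primes}. All fractions with denominator dividing $b-1$ belong to $\Theta$, and their total contribution to $\Lambda^\sharp(X)$ is
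\[
\frac{b-1}T\sum_{\substack{y\in I_X\\y\equiv X\ (R(b-1))}}\Lambda(y).
\]
We have $\rad(R(b-1))\le b^2\le(\log N)^3$. If $\gcd(X,W)=1$, then by Proposition \ref{prop:primes} this expression is $(1+O(L^{-10}))W/\varphi(W)$. Otherwise only powers of primes dividing $W$ occur, and it is $O(b(\log N)^2/T)$. This accounts for the main term.

Let $\theta=a/q\in\Theta$ with $q\nmid b-1$. We claim that
\begin{equation}\label{eq:gauss}
\Lambda_\theta(x)\lesssim q^{-1/2}(\log N)^2\qquad\text{for }N/b\le x<N.
\end{equation}
Indeed, $T|\Lambda_\theta(x)|$ is the modulus of $\sum_{y\in I_x}\Lambda(y)1_{y\equiv x\ (R)}e(-\theta y)$. The terms with $\gcd(y,Rq)>1$ give $O((\log N)^2)$. On the units modulo $Rq$, expand $1_{y\equiv x\ (R)}e(-\theta y)$ in Dirichlet characters. Since $\gcd(R,q)=1$, the bound for Gauss sums shows that every coefficient has modulus at most $\sqrt q/(\varphi(R)\varphi(q))$. Now \eqref{eq:gauss} follows from the first bound in Proposition \ref{prop:primes}.

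Write $X=X_0+RY$, where $Y$ is the integer formed by the $\ell=L-3j$ digits in positions $j,\ldots,L-2j-1$, the units digit being in position $0$. Then $X_0\ge N/b$ and $0\le Y<T/R$. Shifting $t$ by $Y$ in the definition of $\Lambda_\theta$ gives
\[
\Lambda_\theta(X)=e(R\theta Y)\Lambda_\theta(X_0)+O(R^{-1}\log N).
\]
Given $X_0$, the digits of $Y$ are a uniformly random ordering of a $2M$-spread multiset. Also $Q\le e^{\delta\ell}$, and multiplication by $R$ permutes the fractions with denominator $q$. By \eqref{eq:gauss} and Lemma \ref{lem:perm}, all these $\theta$ together contribute $O((\log N)^2e^{-\delta\sqrt\ell}+Q^2R^{-1}\log N)$ to the expectation.
\end{proof}

Both theorems now follow by conditioning on the contents of the blocks.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Every anagram $x$ has $\log x=(1+O(1/L))\log n$. So the case $s=0$ follows from the case $s=1$ by summing over the leading digit, and we assume $s\ge1$. A random ordering of the digits begins with the prescribed $s$ digits with probability at least $L^{-s}$, so $|\cA|\ge N^{1-c-o(1)}$.

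Partition $\cA$ according to the multiset of digits in each block. The number of classes is at most $\min\{K^L,(L+1)^{Kb}\}=N^{o(1)}$, and every class is a set of the kind considered in Lemma \ref{lem:model}. Let $X$ be uniform in $\cA$, and let $\Delta$ be the value of $\Delta(\cS)$ for the class $\cS$ containing $X$. Summing Lemma \ref{lem:model} over the classes gives
\begin{equation}\label{eq:compare}
\E(\Lambda-\Lambda^\sharp)(X)\lesssim N^{-8c}+e^{o(L)}Q^{-1/2}\,\E\Delta.
\end{equation}

We bound $\E\Delta^2$ in two ways. First, $\Delta(\cS)^2\le N/|\cS|$, so $\E\Delta^2\le N^{1+o(1)}/|\cA|\le N^{2c}$. Second, let $k\le4000L/K$ be the number of digit positions in the windows. Fix the multiset in each block of $\cW$. The $\prod_{i\in\cW}|\cS_i|$ compatible ways to fill the windows are equally likely. By (i), each has probability at most $(2M/b)^{k-s}$, since at least $L/2$ digits remain unused while the windows are filled. This choice of multisets therefore contributes at most $b^k(2M/b)^{k-s}$ to $\E\Delta^2$. A block with $k_i\ge L/(2K)$ positions has at most
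\[
\binom{k_i+b-1}{k_i}\le\bigl(e(1+b/k_i)\bigr)^{k_i}\le(9KM)^{k_i}
\]
possible multisets. By \eqref{eq:K}, we obtain $\E\Delta^2\le b^s(18KM^2)^k\le e^{\delta L/4}$.

Together the two bounds give $\E\Delta\le Q^{1/4}$, so the right side of \eqref{eq:compare} is exponentially small in $L$. By Lemma \ref{lem:mainterm}, and since proper prime powers contribute $O(N^{1/2}\log N)$ to $\sum_{x\in\cA}\Lambda(x)$,
\[
\frac1{|\cA|}\sum_{p\in\cA}\log p=\frac W{\varphi(W)}\Prob[\gcd(X,W)=1]+O(L^{-9}).
\]
The residue of $X$ modulo $b-1$ is constant, and its last digit is a uniform choice among $L-s$ digits. So the probability on the right is either $0$ or at least $1/L$. In the first case $\cA$ contains no primes, as its elements exceed $W$. In the second case the theorem follows on dividing by $\log n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:wu}]
Let $\Sigma=\sum_{d\in S}d$. Modulo $b-1$, we have $\Sigma\equiv0$ if $b$ is even and $\Sigma\equiv(b-1)/2$ if $b$ is odd. Hence the least $r\ge0$ with $\gcd(\Sigma+r,b-1)=1$ is $2$ if $b\equiv3\pmod4$, and $1$ otherwise. In particular, a prime with digit set $S$ has at least $|S|+1$ digits, and if it has exactly that many, then its repeated digit is at least $r$.

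Let $n$ be the smallest integer whose digits are the elements of $S$ together with a second copy of $r$. For large $b$ these digits are $4$-spread, and some digit after the first four is coprime to $b$. By Theorem \ref{thm:main}, $n$ has a prime anagram $p$ with the same first four digits. For $r=1$ these are $1012$ or $1123$, and for $r=2$ they are $1022$ or $1223$, according to whether $0\in S$. In each case, every integer with digit set $S$, length $|S|+1$ and repeated digit greater than $r$ exceeds $p$. The smallest prime with digit set $S$ is therefore an anagram of $n$, and its digit sum is $\Sigma+r$.
\end{proof}

\section{Concluding Remarks}

Theorem \ref{thm:wu} leaves finitely many bases of Conjecture \ref{conj:wu} undecided. Our threshold is ineffective because of Siegel's theorem, and the very small value of $c$ would in any case put it far beyond the reach of computation.

In a fixed base, the requirement of $b^{(1-c)L}$ orderings is the more restrictive hypothesis of Theorem \ref{thm:main}. It plays no role in Lemma \ref{lem:mainterm}, which identifies the main term, and we expect that it can be dropped.

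\begin{conj}\label{conj:all}
Fix $b\ge2$ and $M\ge2$. If the digits of $n$ are $M$-spread and $\cA$ is the set of anagrams of $n$, then as $n\to\infty$,
\[
\#\{p\in\cA:p\text{ prime}\}=(1+o(1))\frac W{\varphi(W)}\cdot\frac{\#\{x\in\cA:\gcd(x,W)=1\}}{\log n}.
\]
\end{conj}

Theorem \ref{thm:main} confirms this when $b$ is large in terms of $M$. The full conjecture would give infinitely many primes whose decimal digits are all $0$ or $1$, so it presumably needs different ideas. A more accessible goal may be to let $M$ grow like a small power of $b$. Lemma \ref{lem:uniform} already saves a power of $N$, but the factor $\Delta$ in Lemma \ref{lem:model} would then be a power of $N$ as well, whereas Lemma \ref{lem:perm} reaches only moduli that are exponential in $L$.

\end{document}
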